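\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\bsort}{\mathsf{bubble}}
\DeclareMathOperator{\ssc}{ssc}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\des}{des}

\begin{document}
\title{The distribution of stack sort complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all iterates of West's stack sort operator by a single
labelling of a permutation. We deduce a limit law, with a power-saving
error term, for the number of passes needed to sort a random
permutation. We also find the order of its lower tail and the limiting
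shape of the partly sorted permutation. For the upper tail, we prove
the formula conjectured by Claesson, Dukes and Steingr\'imsson.
\end{abstract}

\maketitle

\section{Introduction}

A sorting procedure that works in passes defines a statistic on the set
$\sym_n$ of permutations of $\{1,\dots,n\}$, namely the number of
passes that it needs. Write a permutation as $LnR$, where $n$ is the
largest entry. One pass of bubble sort and one pass of stack sort are
given by
\[
  \bsort(LnR)=\bsort(L)Rn \qquad\text{and}\qquad s(LnR)=s(L)s(R)n .
\]
For bubble sort the statistic is the maximum drop $\max_i(i-\pi_i)$,
and a complete analysis follows from this. Exactly $t!(t+1)^{n-t}$
permutations are sorted by $t\le n$ passes, and the average number of
passes is $n-\sqrt{\pi n/2}+O(1)$ \cite{knuth3}. Chung, Claesson, Dukes
and Graham \cite{ccdg} found the descent polynomials of these
permutations, and observed that stack sort never needs more passes than
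bubble sort. The limiting shape of a partly bubble sorted permutation
is known from work of DiFranco and of Defant; see \cite{demazure}.

Much less is known about stack sort. Let $\ssc(\pi)$, the \emph{stack
sort complexity}, be the least $t$ for which $s^t(\pi)$ is increasing.
Let $W_{n,t}$ and $E_{n,t}$ count the $\pi\in\sym_n$ with
$\ssc(\pi)\le t$ and $\ssc(\pi)=t$, respectively. There are formulas
for $W_{n,1}$ and $W_{n,2}$ \cite{knuth1,zeilberger} and a recurrence
for $W_{n,3}$ \cite{defant3}. At the other end, $E_{n,n-k}$ is known
for $k\le3$ \cite{west,cds}. In between, the known results concern the
mean $D_n$ of $\ssc$ on $\sym_n$. West \cite{west} conjectured in 1990
that $D_n/n$ converges. Defant \cite{defant} showed that its limit
points lie between $0.6243$ and $0.8729$. Zhang \cite{zhang2} recently
proved the convergence by a monotonicity argument, raised the lower
bound to $0.7241$, and asked for a rate of convergence. His tool was a
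family of tableaux \cite{zhang1} attached to permutations that end in
their least entry. These two papers are the closest to ours, and we
explain the connection in the next section.

Our starting point is a statistic that does for stack sort what the
maximum drop does in \cite{ccdg}. It comes from a labelling which gives
$s^t(\pi)$ explicitly for all $\pi$ and $t$
(Theorem~\ref{thm:iterates}). With it we pass from the mean of $\ssc$
to its distribution. We construct a random variable $X$ whose
distribution function $F$ is continuous and strictly increasing on
$[0,1]$, and prove (Theorem~\ref{thm:limit}) that for some $c>0$,
uniformly in $t$,
\begin{equation}\label{eq:main}
  W_{n,t}=n!\,\bigl(F(t/n)+O(n^{-c})\bigr),
  \qquad D_n=n\,\EE X+O(n^{1-c}).
\end{equation}
So, in contrast with bubble sort, the running time of stack sort is not
concentrated. The second estimate answers Zhang's question. The whole
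course of the algorithm also has a random limit: after $\alpha n$
passes, the plot of a random permutation approaches a finite union of
line segments, which we describe (Theorem~\ref{thm:shape}).

We then treat the two tails, where \eqref{eq:main} says little. For
$\sqrt n\le t\le n$ we show (Theorem~\ref{thm:tail}) that
\begin{equation}\label{eq:tail}
  e^{-Cn^2/t^2}\le W_{n,t}/n!\le Ce^{-cn^2/t^2}.
\end{equation}
For all $k\ge1$ and $n\ge2k$ we show (Theorem~\ref{thm:cds}) that
\begin{equation}\label{eq:cds}
  E_{n,n-k}=\frac{(k-1)!\,(n-k-1)!}{(2k-2)!}
  \sum_{i=0}^{k-1}a_{k,i}\binom{n-2k}{i}
\end{equation}
with positive integers $a_{k,i}$. This was conjectured in 2008 by
Claesson, Dukes and Steingr\'imsson \cite{cds}. Throughout, $c$ and $C$
denote positive absolute constants that may change from line to line.

Some questions are left open. We have no closed form for $F$ or
$\EE X$, and we do not know the best exponent in \eqref{eq:main}. Does
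$x^2\log F(x)$ converge as $x\to0$? Can the labelling be used to
compute $W_{n,t}$ in polynomial time for fixed $t\ge4$?

\section{Labels, bubble sort and stack sort}

We build $\pi\in\sym_n$ by inserting its entries in decreasing order.
At \emph{time} $m$ the $m$ largest entries are present, and $\pi[m]$
denotes the permutation in $\sym_m$ that they form. Each entry present
carries a \emph{label}, according to the following rule.\smallskip

{\it The new entry gets the label $1$. An entry to its right is
\emph{raised}, meaning that its label increases by one, if its old
label is larger than all the old labels between it and the new entry.
No other label changes.}\smallskip

The \emph{load} $v(x)$ is the largest label to the left of $x$ when $x$
is inserted, or $0$ if there is none. Let $\pos(x)$ be the position of
$x$ in $\pi$. For $t\ge0$, consider the first entry at or to the right
of $x$ whose label exceeds $t$ just after $x$ is inserted. Let
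$\psi_t(x)$ be its position in $\pi$, with $\psi_t(x)=\infty$ if there
is no such entry.

\begin{theorem}\label{thm:iterates}
For every $t\ge0$, the permutation $s^t(\pi)$ lists the entries $x$ in
increasing lexicographic order of the pairs $(\psi_t(x),x)$. Moreover,
\[
  \ssc(\pi)=\max_x v(x).
\]
\end{theorem}

If $v(x)$ is replaced by the \emph{number} of entries to the left of
$x$ when $x$ is inserted, the same maximum gives the number of passes
of bubble sort \cite{knuth3}.

\begin{example}
For $\pi=35241$ the successive words, with labels as subscripts, are
\[
  5_1,\quad 5_14_1,\quad 3_15_24_1,\quad 3_15_22_14_2,\quad
  3_15_22_14_21_1 .
\]
The largest load is $2$. Also $\psi_1(3)=2$, $\psi_1(2)=4$, and
$\psi_1=\infty$ otherwise, so $s(\pi)=32145$. For $3241$ we end with
$3_12_14_31_1$, and three passes are needed.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:iterates}]
Let $x>y$, so that $\psi_t(x)\ne\pos(y)$. If $\psi_t(x)<\pos(y)$ then
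$\psi_t(x)<\psi_t(y)$. Otherwise $\psi_t(y)\le\psi_t(x)$, because
labels never decrease. The first assertion therefore says that
\begin{equation}\label{eq:order}
  x\text{ precedes }y\text{ in }s^t(\pi)
  \iff \psi_t(x)<\pos(y) \qquad (x>y).
\end{equation}
We use the following claim.\smallskip

{\it The finite values of $\psi_t(z)$ for $z>x$ are exactly the
positions of the entries whose labels exceed $t$ just before $x$ is
inserted.}\smallskip

One inclusion holds because labels never decrease. For the other, if
$w$ receives the label $t+1$ when $z$ is inserted, then
$\psi_t(z)=\pos(w)$ by the labelling rule.

Statement \eqref{eq:order} is clear for $t=0$; assume it for $t$. The
recursive definition of $s$ shows that, for $x>y$, the entry $x$
precedes $y$ in $s(\sigma)$ if and only if $\sigma$ has a subsequence
$x,z,y$ with $z>x$. So $x$ precedes $y$ in $s^{t+1}(\pi)$ if and only
if $\pos(x)<\psi_t(z)<\pos(y)$ for some $z>x$. Let $w$ be the first
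entry to the right of $x$ whose label exceeds $t$ just before $x$ is
inserted. By the claim, the condition says that $w$ exists and lies to
the left of $y$. Inserting $x$ raises $w$ above $t+1$, and leaves all
earlier labels from $x$ onwards at most $t+1$. Thus
$\psi_{t+1}(x)=\pos(w)$, and $\psi_{t+1}(x)=\infty$ if $w$ does not
exist. This proves \eqref{eq:order} for $t+1$.

By \eqref{eq:order} and the claim, $y$ is preceded by a larger entry in
$s^t(\pi)$ if and only if $v(y)>t$. This gives the second assertion.
\end{proof}

We next record how labels evolve. Note that the labels in a prefix of
$\pi$ are unaffected by the rest of $\pi$. The \emph{territory} of an
entry $z$ is the longest factor of the current word that ends with $z$
and in which all other labels are smaller than that of $z$. An
insertion is \emph{in} a territory if it is made immediately before one
of its members. The \emph{surplus} of $z$ is the size of its territory
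minus its label. We call $z$ \emph{exposed} if its territory reaches
the left end of the word.

\begin{lemma}\label{lem:territory}
$\mathrm{(i)}$ An entry is raised precisely by the insertions in its
territory. The new entry then joins the territory, and no entry ever
leaves it.\\
$\mathrm{(ii)}$ The surplus of $z$ is nonnegative. It changes only when
$z$ is raised from $j$ to $j+1$ while the entry just to the left of its
territory has label $j$. It then increases by at least $j$.\\
$\mathrm{(iii)}$ If $z$ has surplus $\delta$ when it first becomes
exposed, then at most $2\delta$ entries are to its left at that moment.
From then on its surplus is constant, and all insertions to its left
have the same effect on $z$ and on the entries to its right.
\end{lemma}

\begin{proof}
The first sentence of (i) restates the rule. If $w$ is in the territory
of $z$, then so is the whole territory of $w$. Hence $z$ is raised
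whenever $w$ is, and (i) follows. The surplus starts at $0$, and the
territory can gain old entries only in the event described in (ii). It
then gains the territory of an entry with label $j$, which by induction
on time has size at least $j$. Finally, $z$ becomes exposed either when
it is inserted or in such an event, so its label is then at most
$\delta+1$ and its territory has size at most $2\delta+1$. The rest of
(iii) is immediate from the rule.
\end{proof}

Call an entry a \emph{head} if no larger label lies to its right. The
territories of the heads partition the word, and we call them
\emph{blocks}. The label of a block is that of its head. These labels
decrease weakly from left to right. The first head is the
\emph{leader} and its label is the \emph{height}. We write $h(\pi)$ for
the final height, with $h(\emptyset)=0$. Theorem~\ref{thm:iterates}
gives $\ssc(\pi)\le h(\pi)=\ssc(\pi0)$. The next lemma is a direct
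consequence of Lemma~\ref{lem:territory}(i).

\begin{lemma}\label{lem:blocks}
An insertion at the right end creates a new block with label $1$. An
insertion in a block with label $j$ raises its head and merges it with
all earlier blocks of label $j$. The other blocks are unchanged.
\end{lemma}

This process of blocks is a form of the growth of Zhang's diagrams
\cite{zhang1,zhang2}, whose hook lengths appear here as block sizes.
Zhang also expressed $\ssc(\pi)$ as a maximum over subwords that end in
their least entry, and the second assertion of
Theorem~\ref{thm:iterates} may be viewed as an explicit version of that
result. The labels follow all of these subwords at once.

\begin{lemma}\label{lem:ballot}
Let $\pi$ be a concatenation of $k\ge2$ factors, of which the first
$k-1$ end with their largest entries. Suppose that at all times the
numbers of entries present in the factors decrease weakly from left to
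right. Then each of the first $k-1$ factors, once nonempty, is always a
block of surplus $0$. In particular, $h(\pi)$ is the length of the
first factor.
\end{lemma}

\begin{proof}
Use induction on time. The first entry to arrive in a factor is
inserted at the right end. Just before any later insertion in factor
$i>1$, the labels in that factor are at most its current size, which is
less than the label of factor $i-1$. So no merger crosses a boundary
between factors.
\end{proof}

\section{Stack sorting a random permutation}

Let $\xi_1,\xi_2,\dots$ be independent uniform points of $(0,1)$. Put
the entry $n+1-i$ at $\xi_i$ for $i\le n$ and read from left to right.
This gives a uniformly random $\pi_n\in\sym_n$. The label $g_i(m)$ of
$\xi_i$ at time $m\ge i$ does not depend on $n$. We identify the
territory of $\xi_i$ with the interval $(a_i(m),\xi_i]$, where $a_i(m)$
is the nearest point on the left with label at least $g_i(m)$, or $0$
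if there is none. Let $N_m(I)$ be the number of $i\le m$ with
$\xi_i\in I$. The location $X_m$ of the leader at time $m$ is
nondecreasing, and we put
\[
  X=\lim_{m\to\infty}X_m,\qquad F(x)=\PP(X\le x).
\]

\begin{theorem}\label{thm:limit}
Almost surely $\ssc(\pi_n)/n\to X$. The function $F$ is absolutely
continuous and strictly increasing on $[0,1]$, the estimates
\eqref{eq:main} hold, and
\[
  \EE X\le\frac1{6\log2-3}<0.863 .
\]
\end{theorem}

We first show that the leader changes only finitely often, and then
bound the time of the last change.

\subsection{Locating the leader}
Let $x_1<x_2<\cdots$ be the successive record values of the sequence
$(\xi_i)$. Put $x_0=0$, $y_j=1-x_j$ and $I_j=(x_{j-1},x_j]$. By
Lemma~\ref{lem:blocks}, blocks are created as the intervals $I_j$ and
afterwards only merge. Let $B_j$ be the event that
$N_m((x_j,1))\le N_m(I_j)$ for all $m$, and let $J$ be the least $j$
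for which $B_j$ occurs. Records and ballot conditions of this kind
already underlie the bounds in \cite{defant}.

\begin{lemma}\label{lem:X}
We have $\PP(J>j)=(2-2\log2)^j$ and $\EE x_J=1/(6\log2-3)$. Almost
surely $X\in\{x_1,\dots,x_J\}$. The function $F$ is absolutely
continuous, H\"older continuous and strictly increasing on $[0,1]$.
\end{lemma}

\begin{proof}
The ratio $q_1=y_1/y_0$ and the event $B_1$ are determined by $\xi_1$
and by which later points exceed $\xi_1$. Given this information, those
points are independent and uniform in $(\xi_1,1)$. Hence, with
$q_j=y_j/y_{j-1}$, the pairs $(q_j,1_{B_j})$ are independent and
identically distributed, and $q_j$ is uniform. By the gambler's ruin
formula, $\PP(B_j\mid q_j=q)$ is $1-q^2/(1-q)^2$ for $q<1/2$ and is $0$
otherwise. Integration gives $\PP(B_j)=2\log2-1$ and
$A:=\EE(q_j1_{B_j})=3\log2-2$. Thus
$\EE y_J=\sum_{j\ge0}(\frac12-A)^jA$, which gives the value of
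$\EE x_J$.

The label of $x_j$ at time $m$ is at least $N_m(I_j)$. If its block is
absorbed at time $m$, then a block to its right had the same label and
received one more point, so $N_m((x_j,1))>N_m(I_j)$. Therefore $x_J$
remains a head for ever, and $X\in\{x_1,\dots,x_J\}$.

The records form a Poisson process of intensity $dx/(1-x)$, so $X$ has
a density bounded by $1/(1-x)$. Since $\EE y_j^{-1/2}=2^j$, we also have
\[
  \PP(X>1-\varepsilon)\le\PP(J>j)+2^j\varepsilon^{1/2}
  \le C\varepsilon^c
\]
on taking $j=\lfloor\frac12\log(1/\varepsilon)\rfloor$. These two
bounds give H\"older continuity.

Finally, let $U\subset(0,1)$ be an open interval. For large $k$ there
is a positive probability that $\xi_1\in U$ and that
$\xi_1<\dots<\xi_{k-1}$ cut $(0,1)$ into intervals of strictly
decreasing lengths. Differences between the numbers of points in
adjacent intervals then have positive drift, so with positive
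probability they all stay nonnegative for ever. In that case $X=\xi_1$
by Lemma~\ref{lem:ballot}.
\end{proof}

\subsection{Bounding the time of the last merger}
Let $T$ be the time at which the block $(0,X]$ is formed. The
difficulty in bounding $T$ is that one late merger can set off a chain
of still later ones.

\begin{lemma}\label{lem:T}
We have $\PP(T>m)\le Cm^{-c}$.
\end{lemma}

\begin{proof}
Consider a binary tree that assembles $I_1,\dots,I_K$ by joining
adjacent intervals. Its internal nodes are indexed by $b=1,\dots,K-1$,
where node $b$ joins $(x_a,x_b]$ to $(x_b,x_d]$ for some $a<b<d$. Put
\[
  \eta_b=\frac{|x_a+x_d-2x_b|}{x_d-x_a}\le1,\qquad
  Z_j=\sum_{b\le j}|I_b|^{-1/2}
      +\sum_{K\le j}\ \sum_{\text{trees}}\ \prod_b(2/\eta_b)^{1/2}.
\]
We claim that $\EE Z_j\le C^j$. We have $\EE|I_b|^{-1/2}=2^b$, and
there are at most $4^K$ trees, so it suffices to treat one tree. The
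variables $u_b=-\log y_b$ have density $e^{-u_K}$ on
$0<u_1<\dots<u_K$, and
\[
  \eta_b\ge\bigl|2e^{-(u_b-u_a)}-\gamma\bigr|,\qquad
  \gamma=1+\min(1,e^{u_a-u_d})\in[1,2].
\]
The integral of $|2e^{-u}-\gamma|^{-1/2}$ over a unit interval is at
most an absolute constant $C_0\ge1$. Fix the integer parts of
$u_1,\dots,u_K$. There are at most $2^{L+K}$ choices with
$\lfloor u_K\rfloor=L$. The variable $u_b$ occurs only in the factors
belonging to $b$ and its descendants. So we may drop the ordering
condition and integrate out children before parents, obtaining
\[
  \EE\prod_b\eta_b^{-1/2}\le\sum_{L\ge0}2^{L+K}e^{-L}C_0^K\le C^K.
\]
This proves the claim.

Let $m$ be large and $m_0=\lceil\sqrt m\,\rceil$. Take $j$ to be the
integer part of a small multiple of $\log m$. By Lemma~\ref{lem:X},
Markov's inequality and the Dvoretzky--Kiefer--Wolfowitz inequality,
with probability at least $1-Cm^{-c}$ we have $J\le j$,
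$Z_j\le m^{1/40}$, and
\begin{equation}\label{eq:disc}
  \bigl|N_\tau(I)-\tau|I|\bigr|\le\tau^{2/3}
  \quad\text{for all intervals }I\subseteq(0,1)
\end{equation}
at all times $\tau\ge m_0$. Assume that these hold.

Take the tree by which $(0,X]$ is actually assembled, splitting a
merger of several blocks into binary steps from right to left. Let
$\tau_b$ be the time of node $b$, and let $\sigma$ be the maximum of
$m_0$ and the times of those children of $b$ that are internal nodes.
We show that
\begin{equation}\label{eq:step}
  \tau_b\le2\sigma/\eta_b.
\end{equation}
We may suppose that $\tau_b>\sigma$. Just before time $\tau_b$ the two
intervals are then blocks with equal labels. Their surpluses have not
changed since they were formed, so these add up to at most
$N_\sigma((x_a,x_d])$. Hence
\[
  \bigl|N_{\tau_b}((x_a,x_b])-N_{\tau_b}((x_b,x_d])\bigr|
  \le1+N_\sigma((x_a,x_d]).
\]
With $\ell=x_d-x_a$, estimate \eqref{eq:disc} gives
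$\eta_b\ell\tau_b\le\ell\sigma+4\tau_b^{2/3}$. The bound on $Z_j$ gives
$\eta_b\ell\ge m^{-1/10}\ge8\tau_b^{-1/3}$, and \eqref{eq:step}
follows. Applying it up the tree, we get
$T\le m_0\prod_b(2/\eta_b)\le m_0m^{1/20}\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $n$ be large and $m=\lceil\sqrt n\,\rceil$. Consider the following
conditions: $T\le m$; $X\le1-n^{-1/4}$; some $\xi_i$ with $n-m<i\le n$
exceeds $1-n^{-1/4}$; and \eqref{eq:disc} holds for $\tau=n$. By
Lemmas~\ref{lem:X} and~\ref{lem:T} they all hold with probability at
least $1-Cn^{-c}$. Almost surely they hold for all large $n$, the first
two because $T<\infty$ and $X<1$, and the others by the
Borel--Cantelli lemma.

Under these conditions the leader is at $X$ from time $m$ on, and has
surplus at most $m$. The load of the point $\xi_i$ above is the label
of the leader at time $i-1$. Theorem~\ref{thm:iterates} now gives
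\[
  N_n((0,X])-2m\le\ssc(\pi_n)\le h(\pi_n)\le N_n((0,X]),
\]
so $|\ssc(\pi_n)/n-X|\le2n^{-1/3}$. This proves the almost sure
convergence and the estimate for $D_n$. The estimate for $W_{n,t}$
follows because $F$ is H\"older continuous. The other assertions follow
from Lemma~\ref{lem:X}.
\end{proof}

The proof gives the same estimates for $h(\pi)=\ssc(\pi0)$, whose mean
is the quantity studied in \cite{zhang2}. It also gives the asymptotic
form of the descent polynomials. The following was known for $t=n-1$
and $t=n-2$ \cite{cmw}.

\begin{corollary}
Suppose that $t/n\to\alpha\in(0,1]$, and choose $\pi$ uniformly among
the permutations in $\sym_n$ with $\ssc(\pi)\le t$. If $\des(\pi)$ is
its number of descents, then $(\des(\pi)-n/2)/\sqrt{n/12}$ converges in
distribution to a standard normal variable.
\end{corollary}

\begin{proof}
Fix $m$. Deleting the $m$ largest entries of $\pi_n$ changes $\des$ by
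at most $m$. It leaves a uniform permutation that is independent of
$X_m$, and to which the classical central limit theorem for descents
applies. The events $\{\ssc(\pi_n)\le t\}$ and $\{X_m\le\alpha\}$
differ by a set of probability at most $\PP(T>m)+o(1)$. Since
$F(\alpha)>0$, we conclude by letting $m\to\infty$.
\end{proof}

\subsection{The shape of $s^t(\pi_n)$}
The endpoint $a_i(m)$ is nonincreasing in $m$, and it is never a point
$\xi_j$ with $j>i$. Indeed, such a point joins on arrival the territory
of a point in $(\xi_j,\xi_i]$, whose label then stays larger than its
own. So $a_i(m)$ is eventually equal to a constant $a_i$. Put
$r_i=\xi_i-a_i$. Then $g_i(m)/m\to r_i$ almost surely, and
$X=\max_ir_i$.

\begin{lemma}\label{lem:rates}
Almost surely $r_i\to0$ and $\max_{i\le m}|g_i(m)-mr_i|=o(m)$.
\end{lemma}

\begin{proof}
Since $g_i(m)\le N_m((a_i,\xi_i])$, the second assertion follows from
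the first and the Glivenko--Cantelli theorem. By Chernoff's bound,
almost surely for all large $m$, every interval $I\subseteq(0,1)$ with
$|I|\ge m^{-3/4}$ has $N_m(I)$ within one percent of $m|I|$.

Fix $\varepsilon>0$ and put $\lambda=e^{3/4}$. We need only consider
$i$ with $\xi_i>\varepsilon$. Call
$D\in[i^{-3/4},\varepsilon/\lambda]$ a \emph{barrier} for $i$ if the
first point $\xi_j$ of the sequence to fall in
$(\xi_i-\lambda D,\xi_i)$ lies in $(\xi_i-D,\xi_i)$. Suppose that $i$
is large and has a barrier. Then $j<i$, and every point falling in
$(\xi_i-\lambda D,\xi_j)$ raises $\xi_j$. Thus
$g_j(m)\ge0.99(\lambda-1)Dm>1.1Dm$ for $m\ge i$. If $\xi_j$ entered the
territory of $\xi_i$ at time $m$, we would have
\[
  g_j(m)<g_i(m)\le N_m((\xi_i-D,\xi_i])\le1.01Dm.
\]
So this never happens, and $r_i\le D\le\varepsilon$.

Given $\xi_i$, the logarithms of the successive minima of the positive
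differences $\xi_i-\xi_j$ form a Poisson process of rate one on
$(-\infty,\log\xi_i)$. If there is no barrier, this process meets every
window of length $3/4$ in a fixed interval of length
$L=\log(\varepsilon i^{3/4})$. Then, for some $k$, the first $k$ gaps
from the left end of that interval are all at most $3/4$ and have sum
greater than $L-3/4$. By the exponential Markov inequality this has
probability at most
\[
  e^{-\frac32(L-3/4)}\sum_{k\ge0}\varphi^k,
  \qquad\text{where}\quad
  \varphi=\int_0^{3/4}e^{3u/2}e^{-u}\,du=2(e^{3/8}-1)<1 .
\]
This is $O(i^{-9/8})$, and the Borel--Cantelli lemma completes the
proof.
\end{proof}

For $\alpha>0$ and $(\xi,\tau)\in[0,1]^2$ define
\[
  \Psi_\alpha(\xi,\tau)
  =\min\bigl(\{\xi_i:\xi_i\ge\xi,\ \tau r_i>\alpha\}\cup\{1\}\bigr).
\]
Compare points of the square lexicographically by
$(\Psi_\alpha,1-\tau)$, and let $Q_\alpha(\xi,\tau)$ be the area of the
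set of points that precede $(\xi,\tau)$. Let $\mu_\alpha$ be the image
of Lebesgue measure under the map
$(\xi,\tau)\mapsto(Q_\alpha(\xi,\tau),1-\tau)$. By the \emph{plot} of
$\sigma\in\sym_n$ we mean the uniform measure on the points
$(i/n,\sigma_i/n)$.

\begin{theorem}\label{thm:shape}
Almost surely, for every $\alpha>0$ the plot of
$s^{\lfloor\alpha n\rfloor}(\pi_n)$ converges weakly to $\mu_\alpha$.
This measure is supported on finitely many segments of positive slope,
and it is supported on the diagonal if and only if $\alpha\ge X$.
\end{theorem}

\begin{proof}
Only finitely many $i$ have $r_i\ge\alpha$. The corresponding lines
$\xi=\xi_i$ and $\tau=\alpha/r_i$ cut the square into rectangles. On
each of them $\Psi_\alpha$ is constant and $Q_\alpha$ is a strictly
decreasing affine function of $\tau$. This gives the segments. If
$\alpha\ge X$, then $\Psi_\alpha=1$ and $Q_\alpha=1-\tau$. If
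$\alpha<X$, then in the strip $\tau>\alpha/X$ all points with $\xi<X$
precede all points with $\xi>X$, so $\mu_\alpha$ is not supported on
the diagonal.

Fix $\varepsilon>0$, and discard the $m\le n$ for which $m/n$ is within
$\varepsilon$ of $0$ or of one of the above numbers $\alpha/r_i$. For
the remaining $m$ and large $n$, Lemma~\ref{lem:rates} shows that the
labels exceeding $\lfloor\alpha n\rfloor$ at time $m$ are those of the
$\xi_i$ with $(m/n)r_i>\alpha$. By Theorem~\ref{thm:iterates}, the
remaining entries $n+1-m$ are ordered in
$s^{\lfloor\alpha n\rfloor}(\pi_n)$ as the points $(\xi_m,m/n)$ are
ordered in the square. These points are almost surely equidistributed.
So the position of $n+1-m$, divided by $n$, is
$Q_\alpha(\xi_m,m/n)+O(\varepsilon)+o(1)$, where the implied constant
depends on the number of lines. Since $Q_\alpha$ is continuous almost
everywhere, letting $\varepsilon\to0$ proves the convergence.
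\end{proof}

\subsection{The lower tail}

\begin{theorem}\label{thm:tail}
The bounds \eqref{eq:tail} hold for $\sqrt n\le t\le n$. In particular,
$\log(1/F(x))$ has order $x^{-2}$ as $x\to0$.
\end{theorem}

\begin{proof}
Put $P_N=\PP(h(\pi_N)\le t)$, which is nonincreasing in $N$. We first
show that
\begin{equation}\label{eq:height}
  P_N\le Ce^{-cu^2},\qquad\text{where }u=N/t\text{ and }N\le t^2 .
\end{equation}
We may assume that $u$ is large. Let $m=\lfloor10^{-5}u^2\rfloor$, so
that $m\le N/2$. Call an interval \emph{long} if its length is at least
$16/u$, and \emph{short} otherwise.

Suppose that the long blocks at time $m$ have total length at least
$1/4$. They are expected to receive at least $N/8$ more points by time
$N$. But there are at most $u/16$ of them, and if $h(\pi_N)\le t$ then
each receives at most $t$ points, for a total of at most $N/16$. This
has probability at most $e^{-N/64}\le e^{-u^2/64}$.

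Otherwise the long blocks have total length less than $1/4$ at all
times up to $m$. Among the first $m$ insertions, let $A$ count those
that fall in a block, cause no merger, and are made while the long
blocks have total length less than $1/4$. Let $B$ count those that
create a short block. At most $u/16$ insertions create a long block,
and mergers are no more numerous than creations. So in the present case
\[
  A+2B\ge m-u/8\ge3m/4.
\]
The labels of the blocks add up to at most $m$, so they take at most
$\sqrt{2m}$ values. An insertion counted by $A$ must fall in the first
block of some label, and therefore has conditional probability at most
$1/4+16\sqrt{2m}/u\le1/3$. One counted by $B$ has conditional
probability at most $16/u\le1/12$. Thus the increments of $A+2B$ lie in
$[0,2]$ and have conditional mean at most $1/2$. Azuma's inequality
gives $\PP(A+2B\ge3m/4)\le e^{-cm}$, which proves \eqref{eq:height}.

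Now let $N$ count the $i\le n/2$ with $\xi_i<1/2$. Given $N$, these
points form a uniform permutation. Except with probability $Ce^{-cn}$,
we have $N\ge n/8$, and $\xi_i>1/2$ for some $i$ with $n/2<i\le n$. The
load of that point is at least the height of this permutation. Since
$N\le t^2$ and $n\ge n^2/t^2$, the upper bound in \eqref{eq:tail}
follows from \eqref{eq:height}.

For the lower bound, let $k=\lceil2n/t\rceil$, and let $\lambda$ be a
partition with $k$ parts, all in $[t/2,t]$. Its size $N$ lies in
$[n,kt]$. There are $f^\lambda\lambda_k\prod_i(\lambda_i-1)!$
permutations as in Lemma~\ref{lem:ballot} with factor lengths
$\lambda$, where $f^\lambda$ counts standard Young tableaux. They have
height at most $t$, and each determines $\lambda$ through its
right-to-left maxima. With $\ell_i=\lambda_i+k-i$ we have
$f^\lambda=N!\prod_{i<j}(\ell_i-\ell_j)/\prod_i\ell_i!$, and so
\[
  kt\,P_n\ge\sum_{N=n}^{kt}P_N
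  \ge\frac t2\,(t+k)^{-k(k+1)/2}\sum_\lambda\prod_{i<j}(\ell_i-\ell_j).
\]
Put $b=1+\lfloor t/(4k)\rfloor$ and keep only the $b^k$ partitions with
\[
  \lambda_i-\lceil t/2\rceil-2(k-i)(b-1)\in\{0,\dots,b-1\}
  \quad\text{for all }i .
\]
For these, $\ell_i-\ell_j\ge(j-i)b$. Using $t+k\le5kb$ and
$i!\ge k^ie^{-k}$, we obtain
\[
  \frac{W_{n,t}}{n!}\ge P_n
  \ge\frac1{2k}(5k)^{-k(k+1)/2}\prod_{i=1}^{k-1}i!\ge e^{-Ck^2}.
\]
As $k\le3n/t$, this proves \eqref{eq:tail}. The statement about $F$
follows by Theorem~\ref{thm:limit}.
\end{proof}

\section{The structure of $E_{n,n-k}$}

\begin{theorem}\label{thm:cds}
For each $k\ge1$ there are positive integers $a_{k,0},\dots,a_{k,k-1}$
such that \eqref{eq:cds} holds for all $n\ge2k$.
\end{theorem}

We derive a recurrence without subtractions, work it out for $k=2$, and
then treat the general case. Throughout this section $k$ is fixed and
$t\ge k$ varies.

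\subsection{Deriving the recurrence}
A \emph{seed} is a permutation $\eta$ whose height first reaches $k$ at
the last insertion. One insertion raises entries with distinct labels,
so a seed has a unique entry $z$ with label $k$, and $z$ is exposed.
Let $\delta$ be the surplus of $z$, let $\rho$ be the number of entries
to its right, and let $\eta'$ be the permutation formed by the entries
to its left. Then
\[
  |\eta|=k+\delta+\rho,\qquad |\eta'|=k-1+\delta,\qquad h(\eta')<k .
\]
If $h(\pi)\ge k$, exactly one of the $\pi[m]$ is a seed. We then regard
$z$ as an entry of $\pi$, and let $r\ge\rho$ be the number of entries
to its right in $\pi$.

\begin{lemma}\label{lem:seed}
Let $\pi\in\sym_{t+d}$, where $d\le k$ and $h(\pi)\ge k$. Suppose that
$r\le k$, or $h(\pi)>t$, or $\ssc(\pi)\ge t$. Then $z$ remains the
leader to the end, and $h(\pi)=t+d-r-\delta$.
\end{lemma}

\begin{proof}
Suppose that the block of $z$ is absorbed after the seed is complete.
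The absorbing block has label at least $k$ and receives one more entry,
so $r>k$. By Lemma~\ref{lem:territory}(ii), every later leader has
surplus at least $k$. Hence $h(\pi)\le t+d-k\le t$. If $h(\pi)=t$, the
final leader is the last entry of $\pi$ and all other labels are less
than $t$. So all loads are less than $t$. This contradicts each of the
three hypotheses. The formula for $h(\pi)$ follows from
Lemma~\ref{lem:territory}(iii).
\end{proof}

Call $(\tau,d)$ \emph{admissible} if $-1\le d\le k$ and $\tau$ is a
possibly empty permutation with $|\tau|\le k+d$ and $h(\tau)<k$. We say
that $\pi$ \emph{extends} $\tau$ if $\pi[\,|\tau|\,]=\tau$. Among the
$\pi\in\sym_{t+d}$ that extend $\tau$, count those with $\ssc(\pi)=t$,
those with $\ssc(\pi)\le t$, and those with $h(\pi)\le t$. Divide these
numbers by $(t-1)!$, and call the resulting functions of $t$
respectively $e_{\tau,d}$, $w_{\tau,d}$ and $u_{\tau,d}$. In particular
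$E_{t+k,t}=(t-1)!\,e_{\emptyset,k}(t)$.

\begin{proposition}\label{prop:rec}
If $(\tau,d)$ is admissible and $t\ge k$, then
\begin{align*}
  w_{\tau,d}&=u_{\tau,d}+\sum_{r+\delta<d}\frac{r!}{\rho!}
     \binom{t-k+q}{q}w_{\eta',d'},\\
  e_{\tau,d}&=\sum_{r+\delta\le d}\frac{r!}{\rho!}
     \left(\binom{t-k+q-1}{q-1}w_{\eta',d'}
          +\binom{t-k+q-1}{q}e_{\eta',d'}\right).
\end{align*}
The sums are over seeds $\eta$ extending $\tau$ and integers
$r\ge\rho$, with $q=r-\rho$ and $d'=d-1-r$. For $q=0$ the last two
binomial coefficients are read as $0$ and $1$. The ranges of summation
are finite and independent of $t$, and every $(\eta',d')$ that occurs
is admissible.
\end{proposition}

\begin{proof}
The last sentence holds because $r+\delta\le d$ gives $|\eta|\le k+d$,
$d'\ge-1$ and $|\eta'|\le k+d'$. Since $h(\tau)<k$, a permutation with
a seed extends $\tau$ if and only if its seed does. By
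Lemma~\ref{lem:seed}, $h(\pi)>t$ if and only if $\pi$ has a seed and
$r+\delta<d$. Likewise, $\ssc(\pi)=t$ implies that $\pi$ has a seed and
$r+\delta\le d$.

Fix $\eta$ and $r$ with $r+\delta\le d$. Then $r\le k$, so $z$ remains
the leader. A permutation $\pi$ with these data is specified by three
independent choices. The first is the permutation
$\sigma\in\sym_{t+d'}$ formed to the left of $z$, which must extend
$\eta'$. The second is the permutation formed to the right of $z$, for
which there are $r!/\rho!$ options. The third is the order in which
insertions on the two sides alternate after the seed. Each insertion on
the left raises $z$, so this order is recorded by the labels of $z$ at
the $q$ insertions on the right. They form an arbitrary $q$-element
multiset $M$ on $\{k,\dots,t+d-r-\delta\}$.

The elements of $M$ are the loads of those $q$ entries. Entries of the
seed have loads less than $k$, and entries to the left of $z$ have the
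same loads as in $\sigma$. Thus $\ssc(\pi)\le t$ if and only if
$\ssc(\sigma)\le t$ and no element of $M$ exceeds $t$. Also,
$\ssc(\pi)=t$ if and only if either $\max M=t$ and $\ssc(\sigma)\le t$,
or all elements of $M$ are less than $t$ and $\ssc(\sigma)=t$. Counting
the multisets gives the two formulas.
\end{proof}

\subsection{The case $k=2$}
Here a seed is a decreasing permutation with a new least entry inserted
anywhere but at the end. So there is one seed for each pair
$(\delta,\rho)$. In the sum for $e_{\emptyset,2}$, the terms with
$q\ge1$ have
\[
  (\delta,\rho,r)=(0,0,1),\ (0,0,2),\ (0,1,2),\ (1,0,1),
\]
and they contribute $t$, $2(t-1)$, $2$ and $t/2$. The only nonzero term
with $q=0$ is $(0,0,0)$, which contributes $1$. The total is
$(7t+2)/2$, and we recover West's formula
$E_{n,n-2}=\frac12(n-3)!\,\bigl(16+7(n-4)\bigr)$.

\subsection{The general case}
Let $\cone$ be the set of functions of $t\ge k$ that are finite
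nonnegative linear combinations of the $\binom{t-k}{i}$. It is closed
under sums and products. It contains $t$ and, by Vandermonde's
identity, $\binom{t-k+a}{b}$ for all integers $a,b\ge0$.

\begin{lemma}\label{lem:cone}
If $(\tau,d)$ is admissible, then $u_{\tau,d}\in\cone$.
\end{lemma}

\begin{proof}
For $d=-1$ we have $u_{\tau,d}=1/|\tau|!$, so let $d\ge0$. Recall that
$h(\pi)>t$ if and only if $\pi$ has a seed with $r+\delta<d$. Such a
seed has length less than $k+d$, and its entry $z$ is in one of the
last $d$ positions of $\pi$. Let $P$ be the set of those of the last
$d$ positions that hold one of the $t-k$ smallest entries. Whether
$\pi$ is counted by $u_{\tau,d}$ is then decided by $\pi[k+d]$ and $P$,
in a way that does not depend on $t$. If $|P|=i$, the first $t$
positions hold $k+i$ of the $k+d$ largest entries. So the number of
$\pi$ with given $\pi[k+d]$ and $P$ is
\[
  \binom{t}{k+i}(t-k)!
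  =(t-1)!\cdot\frac{i!}{(k+i)!}\,t\binom{t-k}{i}.
\]
Summing over the relevant pairs proves the lemma.
\end{proof}

\begin{lemma}\label{lem:integer}
For every $t\ge k$, the number
$\frac{(2k-2)!}{(k-1)!}\,e_{\emptyset,k}(t)$ is an integer.
\end{lemma}

\begin{proof}
It suffices to show, for $t'=t$ and $t'=t+1$, that the number of
$\pi\in\sym_{t+k}$ with $\ssc(\pi)\ge t'$ becomes an integer when
multiplied by $(2k-2)!/((k-1)!\,(t-1)!)$. Call an entry \emph{active}
if its label is at least $t'$ at some moment when an insertion is made
to its right. By Theorem~\ref{thm:iterates}, we are counting the
permutations that have an active entry.

Let $z$ be the rightmost active entry and $p<t+k$ its position. At any
moment that shows $z$ to be active, it is exposed. Otherwise there
would be two disjoint territories of size at least $t$ within the first
$p<2t$ positions. Let $\delta$ be the surplus of $z$ once it is
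exposed. Then $p\ge t+\delta$, so $\delta\le k-1$. By
Lemma~\ref{lem:territory}(iii), the number $a$ of entries to the left
of $z$ when it first becomes exposed is at most $2\delta$.

Now vary the places of all later insertions to the left of $z$, keeping
them to its left and keeping their times. By the same lemma, $z$ is
still the rightmost active entry, and it becomes exposed at the same
moment. This partitions our permutations into classes, and the class
just described has size $(p-1)!/a!$. Finally,
\[
  \frac{(2k-2)!}{(k-1)!\,(t-1)!}\cdot\frac{(p-1)!}{a!}
  =\frac{(2k-2)!/(k-1)!}{(2\delta)!/\delta!}
   \cdot\frac{(2\delta)!}{a!}\cdot\frac{(p-1)!}{(t-1)!\,\delta!}.
\]
All three factors on the right are integers, the first because
$(2j)!/j!=\prod_{i=1}^j(4i-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
By Proposition~\ref{prop:rec}, Lemma~\ref{lem:cone} and induction on
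$d$, all $w_{\tau,d}$ and $e_{\tau,d}$ lie in $\cone$. The polynomial
$w_{\tau,d}$ has degree at most $d+1$, since it is bounded by
$(t+d)!/(t-1)!$. We have $e_{\tau,d}=0$ for $d\le0$, and the recurrence
then shows that $e_{\tau,d}$ has degree at most $d-1$. Therefore
\[
  \frac{(2k-2)!}{(k-1)!}\,e_{\emptyset,k}(t)
  =\sum_{i=0}^{k-1}a_{k,i}\binom{t-k}{i}\qquad(t\ge k)
\]
with $a_{k,i}\ge0$. The $a_{k,i}$ are the finite differences of the
left side at $t=k$, so they are integers by Lemma~\ref{lem:integer}.
They are positive because the term with $\eta=12\cdots k$ and $r=k$
contributes
\[
  k\binom{t-1}{k-1}=k\sum_{i=0}^{k-1}\binom{k-1}{i}\binom{t-k}{i}
\]
to $e_{\emptyset,k}$. Putting $t=n-k$ gives \eqref{eq:cds}.
\end{proof}

In particular, $E_{n,n-k}$ is determined for all $n\ge2k$ by its values
for $2k\le n<3k$. The values computed in \cite{cds} for $8\le n\le11$
therefore establish the other conjecture of that paper: for all
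$n\ge8$,
\[
  E_{n,n-4}=\frac{(n-5)!}{10}\left(854\binom{n-8}{3}
  +5099\binom{n-8}{2}+12545\,(n-8)+16130\right).
\]

\end{document}
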